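\documentclass[10pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm,float}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{question}[example]{Question}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Gal}{\mathrm{Gal}}

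\title{\Large Fusion categories whose Grothendieck ring \\ is a ring of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the fusion categories whose global dimension, or any one of whose formal codegrees, is divisible by no rational integer greater than $1$. They are Deligne products of Galois conjugates of the even parts of the $A_{p-1}$ subfactors, for distinct primes $p$, and of the $E_8$ subfactor. The last category disproves a conjecture of Schopieray, and our theorem shows that it is the only factor missing from that conjecture. More generally, we classify the fusion categories whose Grothendieck ring is the ring of integers of a number field. We assume no bound on the rank and no pivotal, braided or unitary structure.
\end{abstract}

\section{Introduction}

The Grothendieck ring $K(\C)$ of a fusion category $\C$ is an order in a semisimple $\Q$-algebra, and its arithmetic is recorded by the formal codegrees of $\C$ \cite{O09}. For the representations of a finite group these are the orders of centralizers. In general they are cyclotomic integers, and they can be nonunits without being divisible by any rational prime. We call an algebraic integer \emph{primitive} if no rational integer greater than $1$ divides it. This paper determines all fusion categories with a primitive formal codegree, and all those for which $K(\C)$ is as regular as possible, namely a full ring of algebraic integers.

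Schopieray proved that if one formal codegree is primitive, then the formal codegrees form a single Galois orbit \cite[Theorem 4.4]{S21}. He conjectured that $\C$ is then a Deligne product of Galois conjugates of the categories $\T_p:=\C(\mathfrak{sl}_2,p-2)_{\mathrm{ad}}$ for distinct primes $p$ \cite[Conjecture 6.1]{S21}. The conjecture is false: the even part $\E_{\mathrm{ad}}$ of the $E_8$ subfactor has primitive dimension of norm $3^2\cdot5^3$ (Example \ref{exE}). Theorem \ref{mainprim} gives the complete answer. A fusion category has a primitive formal codegree, or equivalently a primitive global dimension, if and only if it is a Deligne product of Galois conjugates of distinct members of the list
\begin{equation}
\E_{\mathrm{ad}},\ \T_5,\ \T_7,\ \T_{11},\ \T_{13},\ \ldots
\end{equation}
in which $\E_{\mathrm{ad}}$ and $\T_5$ do not both occur. So the global dimension of every other fusion category is divisible by a rational prime. We deduce this from Theorem \ref{mainring}, which classifies the fusion categories whose Grothendieck ring is the ring of integers of a number field. The only further possibility there is to replace $\E_{\mathrm{ad}}$ by a category with the rank $8$ fusion rules of type $E_8$.

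The proof has three steps. In Section \ref{secdim} we show that $1/\FP(\C)$ is an explicit trace from a cyclotomic field, and that $\C$ is Galois conjugate to a pseudounitary category. In Section \ref{secdiff} we show that iterated differences of the conjugates of this number are entries of the $S$-matrix of the Drinfeld center, which makes them units away from the ramified primes. In Section \ref{secfield} we combine these unit conditions with an identity coming from the second Frobenius--Schur indicator to determine the field. Exactly one coupling between two ramified primes survives, that of $3$ with $5$, and it produces $E_8$.

The closest earlier classification is that of Ng, Wang and Zhang \cite{NWZ}, who showed that the \emph{modular} categories with transitive Galois action are the products of conjugates of the $\T_p$. Without a braiding, the categories considered here were determined only in small rank \cite{O03,O15,DPP} or under conditions on the norm of the dimension \cite{S21}. We use several ideas from other work. The inequality underlying Section \ref{secdim} is Schopieray's conductor bound for spherical categories \cite{S26}; we need a refinement of it, together with its case of equality. Since fusion categories need not be pivotal \cite{LZ}, we work at first in the center of the sphericalization, following Meng, Schopieray and Yu \cite{MSY}. The norm congruence in Lemma \ref{imag} is adapted from Gras's work on monogenic abelian fields \cite{Gras}, and the grading in the proof of Theorem \ref{mainring} is the dimensional grading of Gannon and Schopieray \cite{GS}.

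\begin{figure}[H]
\centering
\begin{equation*}
\begin{array}{|c|c|c|c|}
\hline \text{Notation} & \text{Meaning} & \text{Notation} & \text{Meaning} \\\hline\hline
\zeta_n & \exp(2\pi i/n) & \OO(\C) & \text{simple objects of }\C \\\hline
\Q(\zeta_n)^+ & \Q(\zeta_n+\zeta_n^{-1}) & x & 1/\FP(\C) \\\hline
\OO_\K,\ \dd_\K & \text{integers, different of }\K & \Gamma & \Gal(\K/\Q) \\\hline
c_\chi & \text{conductor of }\chi & \hat a(\chi) & \sum_{\sigma\in\Gamma}\chi(\sigma)\sigma(a) \\\hline
\sigma_b & \zeta\mapsto\zeta^b & a' & \sigma_2^{-1}(a) \\\hline
\end{array}
\end{equation*}
\caption{Notation used throughout}
\end{figure}

\section{Preliminaries}

Our references are \cite{Wash} for cyclotomic fields and \cite{EGNO,ENO} for fusion categories, which are always over $\mathbb{C}$.

\subsection{Abelian number fields}

Let $\K$ be an abelian number field with Galois group $\Gamma$. We regard characters of $\Gamma$ as primitive Dirichlet characters. Valuations $v$ above a prime $p$ are normalized by $v(p)=1$. We call $\K$ \emph{tame} if its conductor $m$ is square-free, and hence odd. This holds if and only if $v(\dd_\K)<1$ for all $v$, and then $v(\dd_\K)=1-1/e_p$, where $e_p$ is the ramification index. For tame $\K$ put
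\begin{equation}
\beta_\K:=\Tr_{\Q(\zeta_m)/\K}\prod_{p\mid m}\frac{1-\zeta_p}{p}.
\end{equation}
The elements $(1-\zeta_p^j)/p$, for $j\in\mathbb{F}_p^\times$, have trace $1$ and form the basis dual to the integral basis $-\zeta_p^{-j}$ of $\Q(\zeta_p)$. It follows that the conjugates of $\beta_\K$ form a $\Z$-basis of $\dd_\K^{-1}$, that $\Tr_{\K/\LL}\beta_\K=\beta_\LL$ for $\LL\subset\K$, and that $\beta$ is multiplicative on composita of fields with coprime conductors. Evaluating Gauss sums gives
\begin{equation}\label{betahat}
|\hat\beta_\K(\chi)|^2=1/c_\chi.
\end{equation}
If $\K\subset\Q(\zeta_p)$, the conjugates of $\beta_\K$ all have the same valuation at the unique prime above $p$. So $\beta_\K$ generates $\dd_\K^{-1}$ at that prime. If $\K\subset\Q(\zeta_p)^+$, then $\beta_\K$ is totally positive.

\begin{lemma}\label{kron}
Let $a\in\dd_\K^{-1}$ satisfy $|\hat a(\chi)|^2\leq\gcd(c_\chi,2)/c_\chi$ for all $\chi$. Then $a$ lies in the maximal tame subfield of $\K$. If $\K$ is tame and $\Tr_{\K/\Q}(a)>0$, then $a$ is a conjugate of $\beta_\K$.
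\end{lemma}

\begin{proof}
Suppose $p^2$ divides $c=c_\chi$, and take $p=2$ if $c$ is even. Let $a_c$ be the trace of $a$ to $\K_c:=\K\cap\Q(\zeta_c)$. For $j\in(\Z/c)^\times$ the integer $n(j):=\Tr_{\Q(\zeta_c)/\Q}(a_c\zeta_c^j)$ depends only on the image of $j$ in $\Gal(\K_c/\Q)$, and
\begin{equation}
\alpha:=\sum_{j\in\Gal(\K_c/\Q)}\bar\chi(j)n(j)=\hat a(\chi)\,g(\bar\chi),
\end{equation}
where $g$ is the Gauss sum. The subgroup $\{1+kc/p\}$ has order $p$, the character $\chi$ is nontrivial on it, and $n$ sums to zero over each of its cosets. Hence $1-\zeta_p$ divides $\alpha$. Every conjugate of $\alpha$ has absolute value at most $1$ if $c$ is odd, and at most $\sqrt2$ if $c$ is even. Taking norms gives $\alpha=0$. So $\hat a(\chi)=0$ unless $c_\chi$ is square-free, which is the first claim.

If $\K$ is tame, write $a=\sum_\sigma k_\sigma\sigma(\beta_\K)$ with $k_\sigma\in\Z$. By (\ref{betahat}) and Parseval's identity, $\sum k_\sigma^2\leq1$, while $\sum k_\sigma=\Tr(a)>0$.
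\end{proof}

\begin{lemma}\label{resist}
If $\LL\subset\Q(\zeta_p)^+$, then $\Tr_{\LL/\Q}\bigl((\beta_\LL')^2/\beta_\LL\bigr)\leq[\LL:\Q]$.
\end{lemma}

\begin{proof}
Write $a:=\beta_\LL'/\beta_\LL=-\sum_j\phi(j)\zeta_p^j$ with $\phi(0)=0$. The function $\phi$ is even and takes at most $[\LL:\Q]+1$ values. The trace $R$ in the statement can be computed in two ways:
\begin{equation}
R=\Tr(\beta_\LL'a)=\phi\left(\tfrac{p-1}{2}\right),\qquad R=\Tr(\beta_\LL a^2)=\sum_{j=0}^{(p-3)/2}(\phi(j+1)-\phi(j))^2.
\end{equation}
Erasing loops from the sequence $\phi(0),\ldots,\phi(\frac{p-1}2)$ writes its last term as a sum of at most $[\LL:\Q]$ of the increments. By Cauchy--Schwarz, $R^2\leq[\LL:\Q]R$.
\end{proof}

\subsection{Fusion categories and formal codegrees}

Let $\tau:K(\C)\to\Z$ be the coefficient of $\one$. The formal codegree of a character $\psi$ of $K(\C)$ is $f_\psi=\sum_{X\in\OO(\C)}\psi(X)\psi(X^*)$. If $K(\C)$ is commutative, then $\tau=\sum_\psi\psi/f_\psi$.

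If $K(\C)$ is an order in a number field, then $\FP$ is injective, and we use it to identify $K(\C)$ with a subring of a real abelian field $\K=K(\C)\otimes\Q$ \cite[Theorem 8.51]{ENO}. All simple objects are then self-dual, and
\begin{equation}\label{form}
\tau(a)=\Tr_{\K/\Q}(xa),\qquad x:=1/\FP(\C).
\end{equation}
The number $x$ is totally positive. It is the least of its conjugates, because $|\sigma(X)|\leq X$ for $X\in\OO(\C)$. The simple objects are an orthonormal basis for the form $\tau(ab)$, so $xK(\C)$ is the dual lattice of $K(\C)$ under the trace. In particular, if $K(\C)=\OO_\K$, then $x$ generates $\dd_\K^{-1}$.

\begin{lemma}\label{sub}
Suppose $K(\C)=\OO_\K$.
\begin{itemize}
\item[(a)] The fusion rules of $\C$ are determined by $\K$ and the Galois orbit of $x$.
\item[(b)] If $\LL\subset\K$ and $x_\LL:=\Tr_{\K/\LL}(x)$ generates $\dd_\LL^{-1}$, then there is a fusion subcategory $\C_\LL$ with $K(\C_\LL)=\OO_\LL$ and $\FP(\C_\LL)=1/x_\LL$.
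\end{itemize}
\end{lemma}

\begin{proof}
The orbit determines its least element $x$, and $\OO(\C)$ is the set of positive $a\in\OO_\K$ with $\Tr(xa^2)=1$. This proves (a). In (b), the sublattice $\OO_\LL$ is unimodular, so it is an orthogonal summand of $K(\C)$. A vector of length $1$ lies in one of the two summands. Hence the subring $\OO_\LL$ is spanned by simple objects.
\end{proof}

\begin{lemma}\label{prim}
A fusion category $\C$ has a primitive formal codegree if and only if $K(\C)=\OO_\K$ for a tame field $\K$.
\end{lemma}

\begin{proof}
Suppose $\C$ has a primitive formal codegree. By \cite[Theorem 4.4]{S21}, $K(\C)$ is commutative and its characters have distinct, Galois conjugate codegrees. So $K(\C)$ is an order in a field $\K$, and $f=\FP(\C)$ is primitive. The ideal $(f)$ is Galois invariant \cite[Theorem 1.2]{O09}, so $v(f)<1$ for all $v$. From $\dd_\K^{-1}\subset xK(\C)$ we get $v(\dd_\K)\leq v(f)<1$. Thus $\K$ is tame, and $v(f)=v(\dd_\K)$ because $e_pv(f)\in\Z$. The discriminant of $K(\C)$ is the norm of $f$, which therefore equals the discriminant of $\K$. Conversely, a generator of a tame different is primitive.
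\end{proof}

\subsection{The Drinfeld center}\label{center}

Let $\D$ be a spherical fusion category with center $\mathcal{Z}(\D)$ and forgetful functor $F$. Let $s$ be the unitary $S$-matrix of $\mathcal{Z}(\D)$, so that $s_{\one,Y}=\dim(Y)/\dim(\D)$, and let $t$ be the diagonal matrix of twists $\theta_Y$. They act on the space with orthonormal basis $e_Y$, $Y\in\OO(\mathcal{Z}(\D))$. Put
\begin{equation}
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad h_b=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix},\quad\ell_j=\fs^{-1}\ft^j\fs=\fs\ft^j\fs^{-1}.
\end{equation}
We use the following facts, most of which are collected in \cite[Sections 2--3]{S26}.
\begin{itemize}
\item[(Z1)] If $t^N=1$, then $\fs\mapsto s$, $\ft\mapsto t$ is a unitary representation $\rho$ of $\mathrm{SL}_2(\Z/N)$ defined over $\Q(\zeta_N)$, and $\rho(h_b)=\sigma_b(s)s^{-1}$ \cite{NS10,DLN}.
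\item[(Z2)] To each real-valued character $\psi$ of $K(\D)$ corresponds a simple object $A_\psi$ with trivial twist, such that $s_{A_\psi,Y}=\psi(FY)/f_\psi$ for all $Y$. Distinct characters give distinct objects, and $A_{\dim}=\one$ \cite[Section 2.3]{O15}. By (Z1), $\rho(h_b)$ sends $e_{A_\psi}$ to $e_{A_{\sigma_b^{-1}\psi}}$ when $\psi$ and its conjugates are real.
\item[(Z3)] For simple $Y$, the number $\dim(\D)/\dim(Y)$ is an algebraic integer \cite[Proposition 8.14.6]{EGNO}.
\item[(Z4)] The second Frobenius--Schur indicator of $X\in\OO(\D)$ is $\nu_2(X)=\sum_Y[FY:X]\,\theta_Y^2\,s_{\one,Y}$. It equals $\pm1$ if $X$ is self-dual \cite{NS07}.
\end{itemize}
For an invertible $j$ we also have the matrix identity
\begin{equation}\label{bruhat}
\ell_j=\ft^{-1/j}\,\fs\,h_{-j}\,\ft^{-1/j}.
\end{equation}

\subsection{The examples}

\begin{example}\label{exT}
For a prime $p\geq5$, the category $\T_p$ is the even part of the $A_{p-1}$ subfactor. Its simple objects have dimensions $\sin(j\pi/p)/\sin(\pi/p)$ for $1\leq j\leq(p-1)/2$. Here $K(\T_p)=\OO_\K$ with $\K=\Q(\zeta_p)^+$, and $x=4\sin^2(\pi/p)/p=\beta_\K$. The only fusion subcategories of $\T_p$ are $\mathrm{Vec}$ and $\T_p$.
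\end{example}

\begin{example}\label{exE}
Let $\E$ be the fusion category of modules over the commutative algebra of type $E_8$ in $\C(\mathfrak{sl}_2,28)$ \cite{KO}. Its simple objects are the vertices of $E_8$, and the graph describes multiplication by an object of dimension $\delta=2\cos(\pi/30)$. The exponents of $E_8$ are the eight residues prime to $30$, so the characteristic polynomial of the graph is the minimal polynomial of $\delta$. Thus $K(\E)$ is an order in $\Q(\delta)=\Q(\zeta_{60})^+$ containing $\Z[\delta]$, and is the full ring of integers.

The even part $\E_{\mathrm{ad}}$ has rank $4$, and $K(\E_{\mathrm{ad}})$ is the ring of integers of the tame field $\K=\Q(\zeta_{15})^+$. Its dimension $f\approx35.24$ is therefore primitive. Explicitly, $1/f$ is a conjugate of $\beta_\K$, and
\begin{equation}
f^4-45f^3+375f^2-1125f+1125=0.
\end{equation}
The dimension of a product of conjugates of the $\T_p$ has norm prime to $3$. So $\E_{\mathrm{ad}}$ is a counterexample to \cite[Conjecture 6.1]{S21}.
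\end{example}

We call an element of $\Q(\zeta_p)$ a \emph{$p$-unit} if it is a unit at every prime not above $p$.

\begin{lemma}\label{real}
If $\LL\subset\Q(\zeta_p)^+$ and $\beta_\LL$ is a $p$-unit, then $\LL=\Q$ or $\LL=\Q(\zeta_p)^+$.
\end{lemma}

\begin{proof}
The element $\beta_\LL$ generates $\dd_\LL^{-1}$, so Lemma \ref{sub}(b) gives a fusion subcategory of $\T_p$ of rank $[\LL:\Q]$.
\end{proof}

\section{Determining the dimension}\label{secdim}

The following identity refines the conductor bound of \cite{S26}, which corresponds to $d=1$.

\begin{lemma}\label{bessel}
Let $\rho$ be a unitary representation of $\mathrm{SL}_2(\Z/N)$. For $d\mid N$, let $P_d$ be the orthogonal projection onto the vectors fixed by $\ft^d$. If $w$ is fixed by $\ft$, and $\rho(h_b)w=\chi(b)w$ for a character $\chi$ of conductor $c$, then
\begin{equation}
\|P_d\,\rho(\fs)w\|^2=\frac{\gcd(c,d)}{c}\,\|P_{\mathrm{lcm}(c,d)}\,\rho(\fs)w\|^2.
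\end{equation}
\end{lemma}

\begin{proof}
The left side is the mean of $\phi(j):=\langle\rho(\ell_j)w,w\rangle$ over $j\in d\Z/N\Z$. A unit $b\equiv1\pmod{\gcd(j,N)}$ has the form $b=1+jk$, and then $\ft^{-k}\ell_j\ft^{k/b}=\ell_{j/b}h_b$. Hence $\phi(j)=\chi(b)\phi(j/b)$. Unless $c\mid j$, the character $\chi$ is nontrivial on the group of such $b$, and $\phi$ sums to zero over the orbit of $j$. So only the multiples of $\mathrm{lcm}(c,d)$ contribute to the mean.
\end{proof}

\begin{proposition}\label{dimension}
Suppose $K(\C)=\OO_\K$ and $\K=\Q(x)$. Then $\K$ is tame, $x$ is a conjugate of $\beta_\K$, and $\C$ is Galois conjugate to a pseudounitary fusion category.
\end{proposition}

\begin{proof}
Let $\D$ be the sphericalization of $\C$, so $\dim(\D)=2\dim(\C)$. We recall some facts from \cite[Section 2 and (8)]{MSY}. There is an invertible object $z\in\mathcal{Z}(\D)$ of order $2$ and dimension $-1$, whose image in $\C$ is $\one$. The signs $\lambda_Y:=s_{z,Y}/s_{\one,Y}$ satisfy
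\begin{equation}\label{zrel}
\theta_{zY}=\lambda_Y\theta_Y,\qquad s_{zY,Z}=\lambda_Zs_{Y,Z}.
\end{equation}
If $J$ is the permutation matrix of $Y\mapsto zY$ and $\Lambda=\mathrm{diag}(\lambda_Y)$, then $Js=s\Lambda$ and $sJ=\Lambda s$. By (Z1), $J$ commutes with every $\rho(h_b)$. We take $N$ even and divisible by the conductor of $\K$, and put $n=[\K:\Q]$.

For $\sigma\in\Gamma$, the character $\sigma\circ\FP$ of $K(\D)$ has codegree $2/\sigma(x)$. Let $A_\sigma$ be the corresponding object. Then $\lambda_{A_\sigma}=1$, $\dim(A_\sigma)=\sigma(x)\dim(\C)>0$, and
\begin{equation}
s_{A_\sigma,Y}=\tfrac12\sigma\bigl(x\,\FP(Y)\bigr).
\end{equation}
Put $y:=x\,\FP(A_1)\in\dd_\K^{-1}$. By the symmetry of $s$, we have $\sigma(y)=x\,\FP(A_\sigma)>0$ and $s_{A_\sigma,A_\gamma}=\frac12\sigma\gamma(y)$.

Let $B_b$ be the object attached to the character $\sigma_b\circ\dim$. It has trivial twist, $\lambda_{B_b}=-1$, and $s_{A_\sigma,B_b}=\frac12\sigma\sigma_b(x)$. Since $x$ generates $\K$, there are at least $n$ distinct objects $B_b$.

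Fix a character $\chi$ of $\Gamma$, and put $w=\sum_\sigma\chi(\sigma)e_{A_\sigma}$ and $w^\pm=w\pm Jw$. The objects $zA_\sigma$ have trivial twist and negative dimension. So $\|w^\pm\|^2=2n$, both vectors satisfy the hypotheses of Lemma \ref{bessel}, and $sw^\pm=(1\pm\Lambda)sw$.

The coordinates of $sw^+$ at the $2n$ objects $A_\gamma,zA_\gamma$ have absolute value $|\hat y(\chi)|$, and these objects have twist $1$. The coordinates of $sw^-$ at the objects $B_b,zB_b$ have absolute value $|\hat x(\chi)|$. These objects have twists $1$ and $-1$ respectively, so there are at least $2n$ of them. Lemma \ref{bessel}, with $d=1$ and $d=2$, gives
\begin{equation}
|\hat y(\chi)|^2\leq1/c_\chi,\qquad|\hat x(\chi)|^2\leq\gcd(c_\chi,2)/c_\chi.
\end{equation}
By Lemma \ref{kron}, $\K=\Q(x)$ is tame and both $x$ and $y$ are conjugates of $\beta_\K$.

Choose $\sigma$ with $\sigma(y)=x$. Then $\FP(A_\sigma)=1$, so $A_\sigma$ is invertible and $\dim(A_\sigma)=1$. That is, $\dim(\C)=\sigma(\FP(\C))$.
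\end{proof}

\section{Results on the Drinfeld center}\label{secdiff}

In this section and the next, $\C$ satisfies the hypotheses of Proposition \ref{dimension}. We replace $\C$ by a pseudounitary conjugate and give it the spherical structure with $\dim=\FP$ \cite[Proposition 8.23]{ENO}. Let $m$ be the conductor of $\K$, and let $n=[\K:\Q]$. The inertia group $I_p\subset\Gamma$ is the image of $\mathbb{F}_p^\times\subset(\Z/m)^\times$.

We now work in $\mathcal{Z}(\C)$. Let $A_\sigma$ correspond to $\sigma\circ\FP$, write $e_\sigma:=e_{A_\sigma}$, and let $W$ be the span of the $e_\sigma$. Then $A_1=\one$ and
\begin{equation}\label{rows}
s_{A_\sigma,Y}=\sigma(x\dim(Y)),\qquad s_{A_\sigma,A_\gamma}=\sigma\gamma(x).
\end{equation}

\subsection{Differences of conjugates}

\begin{lemma}\label{level}
We have $t^m=1$ and $W=\ker(t-1)$. If $p\mid m$, the factor $\mathrm{SL}_2(\mathbb{F}_p)$ of $\mathrm{SL}_2(\Z/m)$ fixes every $I_p$-invariant vector of $W$.
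\end{lemma}

\begin{proof}
Put $w_\chi=\sum\chi(\sigma)e_\sigma$ and $c=c_\chi$. By (\ref{rows}) and (\ref{betahat}), the projection of $sw_\chi$ to $W$ has squared length $n/c=\|sw_\chi\|^2/c$. Lemma \ref{bessel} with $d=1$ therefore forces $P_1sw_\chi\in W$ and $t^csw_\chi=sw_\chi$. Consequently $P_1se_1\in W$ and $t^mse_1=se_1$. No coordinate of $se_1$ vanishes, so the first two claims follow. If $p\nmid c$, then $w_\chi$ is fixed by the $p$-components of $\ft$ and $\ell_1$, which generate $\mathrm{SL}_2(\mathbb{F}_p)$.
\end{proof}

\begin{proposition}\label{diff}
\begin{itemize}
\item[(a)] If $\delta_p\in I_p$ for $p\mid m$ and $\prod_p\delta_p=1$, then $\delta_p^2=1$ for every $p$.
\item[(b)] Let $T$ be a set of primes dividing $m$, and let $\gamma_p\in I_p$ for $p\in T$. Suppose that no product of the $\gamma_p$ over a nonempty subset of $T$ equals $1$. Then there is a simple $Y\in\mathcal{Z}(\C)$ with
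\begin{equation}
s_{\one,Y}=\pm\prod_{p\in T}(1-\gamma_p)\,x.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The conjugates of $x$ are a basis of $\dd_\K^{-1}$. So for each simple $Y$ we may write $s_{\one,Y}=\sum_\sigma n_Y(\sigma)\sigma(x)$ with $n_Y(\sigma)\in\Z$. Put $n_Y=\sum n_Y(\sigma)e_\sigma$. Let $M=P_1s|_W$, which is invertible by (\ref{betahat}). Equation (\ref{rows}) says that $n_Y=M^{-1}P_1se_Y$. If $Q_\theta$ is the projection onto the $\theta$-eigenspace of $t$, we obtain an integer matrix
\begin{equation}\label{gram}
G_\theta:=\sum_{\theta_Y=\theta}n_Yn_Y^*=M^{-1}\,(P_1sQ_\theta s^{-1}|_W)\,(M^{-1})^*.
\end{equation}

All operators on the right factor over the primes dividing $m$. Let $s_p$, $t_p$ and $H_j$ be the images of $\fs,\ft,h_j\in\mathrm{SL}_2(\mathbb{F}_p)$, and let $Q_{p,k}$ be the projection onto the $\zeta_p^k$-eigenspace of $t_p$. Since $W=\ker(t-1)$, the operators
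\begin{equation}
M_p:=Q_{p,0}s_p|_W,\qquad N_{p,k}:=Q_{p,0}s_pQ_{p,k}s_p^{-1}|_W
\end{equation}
preserve $W$, and those belonging to different primes commute. Thus $M=\prod M_p$, and for $\theta=\prod\zeta_p^{k_p}$ we have $G_\theta=\prod G_{p,k_p}$, where $G_{p,k}=M_p^{-1}N_{p,k}(M_p^{-1})^*$. As $N_{p,0}=M_pM_p^*$, we have $G_{p,0}=1$. So $G_{p,k}=G_{\zeta_p^k}$ is itself an integer matrix.

Writing $Q_{p,k}=\frac1p\sum_j\zeta_p^{-kj}t_p^j$ and using (\ref{bruhat}) gives
\begin{equation}
N_{p,k}=\tfrac1p(1+M_pg_k),\qquad g_k:=\sum_{j\in\mathbb{F}_p^\times}\zeta_p^{kj}H_j.
\end{equation}
The $H_j$ act on $W$ as the translations by $I_p$, and $M_pH_j=H_j^{-1}M_p$. So all these operators preserve the space $W_0$ of $I_p$-invariants and its orthogonal complement $W_1$ in $W$.

Let $k\neq0$ and put $\omega_{p,k}:=1-G_{p,k}$. On $W_0$ we have $N_{p,k}=0$ by Lemma \ref{level}, so $\omega_{p,k}=1$ there. On $W_1$ we have $g_0=0$, so $\sqrt pM_p$ is unitary and $\omega_{p,k}=-g_kM_p$. The eigenvalues of $g_k$ on $W_1$ are Gauss sums, so $g_k/\sqrt p$ is unitary too. Hence $\omega_{p,k}$ is a unitary integer matrix fixing $\sum e_\sigma$, that is, a permutation of $\Gamma$. It preserves each coset of $I_p$, and the formulas above show that
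\begin{equation}\label{affine}
\omega_{p,k}(\gamma\sigma)=\begin{cases}\gamma^{-1}\omega_{p,k}(\sigma)&\gamma\in I_p,\\ \gamma\,\omega_{p,k}(\sigma)&\gamma\in I_q,\ q\neq p,\end{cases}\qquad\omega_{p,k}=H_k^{-1}\omega_{p,1}.
\end{equation}
Applying $\omega_{p,k}$ to $\prod_q\delta_q=1$ proves (a).

For (b), use (\ref{affine}) to choose $k_p\neq0$ with $\omega_{p,k_p}(1)=\gamma_p$ for $p\in T$, and put $\theta=\prod_{p\in T}\zeta_p^{k_p}$. Then
\begin{equation}
\sum_{\theta_Y=\theta}n_Y(1)\,n_Y=G_\theta e_1=\prod_{p\in T}(1-\gamma_p)e_1.
\end{equation}
By hypothesis the coefficient of $e_1$ on the right is $1$, so $\sum n_Y(1)^2=1$. Exactly one $Y$ contributes to the sum, and it has the required property.
\end{proof}

\subsection{The sum of the simple objects}

\begin{lemma}\label{indicator}
We have $\nu_2(X)=1$ for all $X\in\OO(\C)$, and $\sum_{X\in\OO(\C)}X=x'/x$.
\end{lemma}

\begin{proof}
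By (Z4), (\ref{bruhat}) and (Z2),
\begin{equation}
x\sum_X\nu_2(X)X=\sum_Y\theta_Y^2s_{\one,Y}^2=\langle\rho(\ell_2)e_1,e_1\rangle=\langle s\rho(h_{-2})e_1,e_1\rangle=x'.
\end{equation}
Now $x'/x$ is the class of the object $F(A_{\sigma_2^{-1}})$, so its coefficients are nonnegative. Each of them is $\nu_2(X)=\pm1$.
\end{proof}

\begin{proposition}\label{relative}
Let $J$ be a set of primes $q\geq5$ with $\Q(\zeta_q)^+\subset\K$, and let $\LL$ be the compositum of these fields. Then $\varphi:=\beta_\K/\beta_\LL$ satisfies
\begin{equation}\label{relid}
\Tr_{\K/\LL}\bigl((\varphi')^2/\varphi\bigr)=[\K:\LL].
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{sub} gives a subcategory $\C_\LL$, and for $q\in J$ a subcategory $\C_q$ with the fusion rules of $\T_q$. The simple objects of $\C_\LL$ are the products of those of the $\C_q$.

Let $X_q\in\C_q$ be the simple object of dimension $2\cos(\pi/q)$. Multiplication by $X_q$ defines a graph on $\OO(\C)$, each component of which has spectral radius $2\cos(\pi/q)$. Since $q$ is odd, each component is $A_{q-1}$ or a path on $(q-1)/2$ vertices with a loop at one end \cite{GHJ}. The first is excluded because its eigenvalue $-2\cos(\pi/q)$ is not conjugate to $X_q$. Call the end without a loop a \emph{$q$-end}. The component with $q$-end $V$ consists of the objects $ZV$, $Z\in\OO(\C_q)$, without repetition.

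Let $r\in J$ be different from $q$. On the $K(\C_q)$-basis of $q$-ends, multiplication by $X_r$ has a symmetric matrix whose entries are classes of objects of $\C_q$. As a real matrix it has a positive eigenvector with eigenvalue $2\cos(\pi/r)<2$. So its entries are less than $2$, and each is $0$, $1$ or $2\cos(\pi/q)$. If the last value occurred, a component of the bipartite double would be a Coxeter diagram of finite type with an edge labelled $q$ and with Coxeter number $r$. The only diagrams with such an edge are $I_2(q)$, $H_3$ and $H_4$, with Coxeter numbers $q$, $10$ and $30$. Therefore $X_r$ takes $q$-ends to sums of $q$-ends.

Let $V_1,\ldots,V_k$ be the objects that are $q$-ends for every $q\in J$. By induction on $|J|$, the set $\OO(\C)$ consists of the objects $ZV_i$, $Z\in\OO(\C_\LL)$, without repetition. In particular $k=[\K:\LL]$. Put $\varphi_0=x/x_\LL$. The relations $\tau(ZV_iV_j)=\delta_{Z,\one}\delta_{ij}$ mean that $\Tr_{\K/\LL}(\varphi_0V_iV_j)=\delta_{ij}$. Lemma \ref{indicator}, applied to $\C$ and to $\C_\LL$, gives $\sum_iV_i=\varphi_0'/\varphi_0$. So (\ref{relid}) holds for $\varphi_0$, and hence for its conjugate $\varphi$.
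\end{proof}

\section{Determining the field}\label{secfield}

We keep the assumptions of Section \ref{secdiff}. The goal of this section is the following.

\begin{theorem}\label{field}
The field $\K$ is a compositum of fields $\Q(\zeta_k)^+$, where the $k$ are pairwise coprime and each is $15$ or a prime $p\geq5$.
\end{theorem}

\subsection{Unit conditions}

For $p\mid m$, let $\K_p\subset\Q(\zeta_p)$ be the subfield with Galois group $I_p$, and put $\beta_p:=\beta_{\K_p}$. We call $p$ \emph{real} or \emph{imaginary} according to the nature of $\K_p$. The compositum of the $\K_p$ has Galois group $\prod_pI_p$, and $\K$ is the fixed field of the kernel $\Delta$ of $\prod_pI_p\to\Gamma$.

Let $\PP$ be the set of primes at which some element of $\Delta$ has a nontrivial component. For $p\in\PP$ let $\iota_p$ be the involution in $I_p$. By Proposition \ref{diff}(a), $\Delta$ is a subspace of $\mathbb{F}_2^\PP$. Let $\Ss:=\Delta^\perp$, viewed as a family of subsets of $\PP$ closed under symmetric difference, which we write as $+$. It has three properties.
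\begin{itemize}
\item No member of $\Ss$ is a singleton, by the definition of $\PP$.
\item Every $p\in\PP$ lies in a member of $\Ss$, because $I_p$ injects into $\Gamma$.
\item All imaginary primes lie in $\PP$, and every member of $\Ss$ contains an even number of them, because complex conjugation lies in $\Delta$.
\end{itemize}
For $p\in\PP$ put $b_p^\pm:=\beta_p\pm\iota_p\beta_p$, and let $\LL_p\subset\K_p$ be the fixed field of $\iota_p$. For $p\notin\PP$ put $b_p^+:=\beta_p$ and $\LL_p:=\K_p$. In both cases $\LL_p$ is real and $b_p^+=\beta_{\LL_p}$. Expanding $\beta_\K=\sum_{\delta\in\Delta}\prod_p\delta_p\beta_p$ gives
\begin{equation}\label{expand}
\beta_\K=\frac1{|\Ss|}\sum_{S\in\Ss}b^S,\qquad b^S:=\prod_{p\in S}b_p^-\prod_{p\mid m,\ p\notin S}b_p^+.
\end{equation}

Call a number $a$ \emph{admissible} if it is a unit at all primes not dividing $m$, and $-1<v(a)\leq0$ for all $v$ above divisors of $m$. Every $s_{\one,Y}$ is admissible, since it lies in $\dd_\K^{-1}$ and its inverse is integral by (Z3). For $T\subset\PP$ put $\Ss_T:=\{S\in\Ss:S\supset T\}$.

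\begin{lemma}\label{face}
Suppose $\Ss_T\neq\emptyset$, and let $a_T$ be the mean of $b^S$ over $S\in\Ss_T$.
\begin{itemize}
\item[(a)] The number $a_T$ is admissible. So is $(1-\gamma)a_T$, for $p\in\PP\setminus T$ and $\gamma\in I_p\setminus\{1,\iota_p\}$.
\item[(b)] If $a_p\in\dd_{\K_p}^{-1}$ and $\prod_{p\mid m}a_p$ is admissible, then every $a_p$ is a $p$-unit.
\end{itemize}
\end{lemma}

\begin{proof}
Each prime of $T$ defines a linear functional on $\Ss$. Replacing $T$ by a maximal linearly independent subset does not change $\Ss_T$. After this replacement no nonzero element of $\Delta$ is supported in $T$, and (\ref{expand}) gives $a_T=\prod_{q\in T}(1-\iota_q)\beta_\K$. Now (a) follows from Proposition \ref{diff}(b). For the second assertion, note that $\gamma^2\neq1$, so no product involving $\gamma$ lies in $\Delta$.

For (b), let $v$ lie above a prime $q$. The numbers $v(a_p)$ with $p\neq q$ are nonnegative integers. Their sum is less than $1$, since $v(a_q)>-1$ if $q\mid m$. So they vanish.
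\end{proof}

If $S$ is a maximal member of $\Ss$, then $a_S=b^S$. Two consequences follow. For $p\notin\PP$, the element $\beta_p$ is a $p$-unit, so
\begin{equation}\label{outside}
\K_p=\Q(\zeta_p)^+\qquad(p\notin\PP)
\end{equation}
by Lemma \ref{real}. For $p\in\PP$, choosing $S$ to contain $p$ shows that $b_p^-$ is a $p$-unit.

Let $p\in\PP$, and let $\mathfrak{p}$ be the prime of $\K_p$ above $p$. The extension $\K_p/\Q$ is totally and tamely ramified at $p$, and $\beta_p$ has order $1-e_p$ at $\mathfrak{p}$. So $\psi(\gamma):=\gamma\beta_p/\beta_p\bmod\mathfrak{p}$ is an isomorphism from $I_p$ onto the group $\mu$ of $e_p$-th roots of unity in $\mathbb{F}_p$. Thus $b_p^-/\beta_p\equiv2\pmod{\mathfrak{p}}$, and $b_p^-$ generates $\dd_{\K_p}^{-1}$. It follows that
\begin{equation}\label{rp}
r_p:=b_p^+/b_p^-,\qquad\kappa_p:=\beta_p\cdot\iota_p\beta_p/(b_p^-)^2=(r_p^2-1)/4
\end{equation}
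are algebraic integers, and that $\mathfrak{p}$ divides $r_p$. If $p$ is real, $\kappa_p$ is totally positive.

\begin{lemma}\label{imag}
If $p$ is imaginary, then $e_p=2$ or $e_p=p-1$.
\end{lemma}

\begin{proof}
Choose $S\in\Ss$ for which $T:=S\setminus\{p\}$ is maximal. Then $\Ss_T=\{S\}$, because $\{p\}\notin\Ss$. If $p\notin S$, then $b_p^+$ is a $p$-unit by Lemma \ref{face}, and Lemma \ref{real} applied to $\LL_p$ gives the claim.

If $p\in S$, then $(1-\gamma)b_p^-$ is a $p$-unit for $\gamma\neq1,\iota_p$. So $(1-\gamma)b_p^-/b_p^-$ is a unit congruent to $1-\psi(\gamma)$ modulo $\mathfrak{p}$. Its norm is $1$, since $\K_p$ is imaginary, and is also congruent to $(1-\psi(\gamma))^{e_p}$ modulo $p$. Hence $1-\xi\in\mu$ for every $\xi\in\mu\setminus\{\pm1\}$. Since $-1\in\mu$, both $\xi+1$ and $\xi-1$ lie in $\mu$ for every such $\xi$. If $e_p>2$, this forces $\mu=\mathbb{F}_p^\times$.
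\end{proof}

Every $p\in\PP$ therefore has exactly one of the following types.
\begin{itemize}
\item[(Q)] $e_p=2$. Here $r_p^2=p^*:=(-1)^{(p-1)/2}p$.
\item[(R)] $p$ is real and $e_p\geq4$. Here $b_p^+$ is not a $p$-unit, by Lemma \ref{real}.
\item[(C)] $\K_p=\Q(\zeta_p)$ and $p\geq5$. Here the conjugates of $1/r_p$ are $-i\cot(\pi j/p)$ for $j\in\mathbb{F}_p^\times$.
\end{itemize}

\subsection{Minimal members}

Let $U$ be a minimal nonempty member of $\Ss$. Choose $S_1\in\Ss$ for which $T:=S_1\setminus U$ is maximal. Then $\Ss_T=\{S_1,S_2\}$ with $S_2=S_1+U$. Put $U_i=U\cap S_i$, and number the two sets so that $U_1\neq\emptyset$. Then $\Ss_{S_1}=\{S_1\}$, so both $b^{S_1}$ and $(b^{S_1}+b^{S_2})/2$ are admissible. Their ratio is $(1+y_U)/2$, where
\begin{equation}
y_U:=\prod_{p\in U_1}r_p\Big/\prod_{p\in U_2}r_p.
\end{equation}
This ratio is a unit at primes not dividing $m$. At a prime $q\mid m$ outside $U$ its valuations are integers of absolute value less than $1$, so it is a unit there too. If $U_2=\emptyset$, it is also a unit at the primes of $U$, where $y_U$ has positive valuation. The number $(1-y_U)/2$ is one of its conjugates. We conclude that
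\begin{equation}\label{edge}
(y_U^2-1)/4\text{ is a unit at }2\text{, and is an algebraic unit if }U_2=\emptyset.
\end{equation}
Let $\Ss_0\subset\Ss$ be the subspace of members containing no prime of type (C), and write $m_S:=\prod_{p\in S}p$.

\begin{lemma}\label{blocks}
The minimal nonempty members $U$ of $\Ss_0$ are pairwise disjoint. Each consists of primes of type (Q) and satisfies $m_U\equiv5\pmod8$ and $m_U\geq21$.
\end{lemma}

\begin{proof}
Suppose first that $U_2=\emptyset$. In every embedding we have $|r_p^2|>1$ for all $p\in U$, and $y_U^2=\prod_{p\in U}|r_p^2|$. If $U$ contains a real prime $p$, then $(y_U^2-1)/4>\kappa_p>0$ in every embedding, because $|U|\geq2$. So its norm exceeds $1$, contradicting (\ref{edge}). Otherwise $y_U^2=m_U$, and (\ref{edge}) gives $m_U=5$, contradicting $|U|\geq2$.

So $U_2\neq\emptyset$, and $b^{S_2}$ is admissible as well as $b^{S_1}$. For each $p\in U$, one of these two products has the factor $b_p^+$. By Lemma \ref{face}(b), $p$ is not of type (R), so it is of type (Q). Now (\ref{edge}) says that $\prod_{U_1}p^*-\prod_{U_2}p^*\equiv4\pmod8$. Hence $m_U=\prod_Up^*\equiv5\pmod8$, and $m_U\geq21$ because $m_U$ is composite.

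The Jacobi symbol $S\mapsto(2/m_S)$ is thus a character of $\Ss_0$ equal to $-1$ on minimal members. Suppose two distinct minimal members $U,V$ intersect, and choose them with $|U\cup V|$ least. The character is $+1$ on $U+V$, so $U+V$ properly contains a minimal member $S$. This $S$ meets both $U\setminus V$ and $V\setminus U$. By the choice of $U$ and $V$ we have $S\cup U=S\cup V=U\cup V$. Then $S=U+V$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{field}}

Choose a set $J$ of primes of type (C) whose functionals form a basis of the dual of $\Ss/\Ss_0$. It can be chosen to contain any prescribed prime of type (C). The members of $\Ss$ disjoint from $J$ are exactly those of $\Ss_0$. Let $m_1,\ldots,m_k$ be the numbers $m_U$ of Lemma \ref{blocks}, so that $|\Ss|=2^{|J|+k}$.

Let $\LL$ and $\mathbb{M}$ be the composita of the fields $\LL_p$ for $p\in J$ and for $p\notin J$, respectively. Then $\LL\mathbb{M}\subset\K$ has index $|\Ss|$, and by (\ref{expand}),
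\begin{equation}
\frac{\beta_\K}{\beta_\LL}=\frac{\beta_\mathbb{M}\Phi}{|\Ss|},\qquad\Phi:=\sum_{S\in\Ss}\prod_{p\in S}\frac1{r_p}.
\end{equation}
The number $\Phi$ is totally positive. Its conjugates over $\LL\mathbb{M}$ arise by changing the signs of the $r_p$. Let $\Theta\in\LL\mathbb{M}$ be the mean of $(\Phi')^2/\Phi$ over all these sign changes. Proposition \ref{relative} gives
\begin{equation}
\Tr_{\LL\mathbb{M}/\LL}\bigl(\Theta\,(\beta_\mathbb{M}')^2/\beta_\mathbb{M}\bigr)=|\Ss|\,[\mathbb{M}:\Q].
\end{equation}
By Lemma \ref{resist}, the totally positive number $(\beta_\mathbb{M}')^2/\beta_\mathbb{M}$ has trace at most $[\mathbb{M}:\Q]$. Therefore every embedding of $\LL$ extends to an embedding of $\LL\mathbb{M}$ in which $\Theta\geq|\Ss|$.

We apply this to the embedding induced by $\zeta_q\mapsto\zeta_q^{(q-1)/2}$ for $q\in J$. In it,
\begin{equation}
\alpha_q:=\frac{\tan(\pi/q)}{|r_q|}=\tan\frac{\pi}{2q}\tan\frac\pi q,\qquad\eta_q:=\frac{\tan(\pi/q)}{|r_q'|}=\cot\left(\frac\pi4\mp\frac\pi{4q}\right)\tan\frac\pi q,
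\end{equation}
where the upper sign applies if $q\equiv1\pmod4$.

Fix the values of the $r_p$ for $p\notin J$. In $\Phi$, replace $1/r_q$ by $i\xi_q\cot(\pi/q)$ for $q\in J$. The result is a real function $f(\xi)$, affine in each variable. Its values at the points $\epsilon\in\{\pm1\}^J$ are conjugates of $\Phi$, so they are positive. Thus
\begin{equation}
f(\xi)=f(0)\sum_\epsilon\pi_\epsilon\prod_{q\in J}(1+\epsilon_q\xi_q)
\end{equation}
for some probability vector $(\pi_\epsilon)$. Consequently $f(\xi)\geq f(0)\prod(1-|\xi_q|)$ when all $|\xi_q|\leq1$. By convexity, the mean of $f(\xi)^2$ over sign changes of the $\xi_q$ is at most $f(0)^2\prod(1+\xi_q^2)$. We apply the first bound to $\Phi$, where $|\xi_q|=\alpha_q$, and the second to $\Phi'$, where $|\xi_q|=\eta_q$.

By Lemma \ref{blocks}, the value $f(0)$ for $\Phi$ is $\prod_{j=1}^k(1\pm m_j^{-1/2})$, with independent signs. For $\Phi'$ all these signs are reversed, because $m_j\equiv5\pmod 8$. The mean of $(1\mp m_j^{-1/2})^2/(1\pm m_j^{-1/2})$ is $(m_j+3)/(m_j-1)$. Altogether,
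\begin{equation}\label{final}
1\leq\frac{\Theta}{|\Ss|}\leq\prod_{q\in J}\frac{1+\eta_q^2}{2(1-\alpha_q)}\ \prod_{j=1}^k\frac{m_j+3}{2(m_j-1)}.
\end{equation}

For $q=5$ we have $\alpha_5=\sqrt5-2$ and $\eta_5=1$, so the factor is less than $1.31$. For $q\geq7$ we have $\alpha_q\leq\alpha_7<0.11$. Also $\eta_7<0.385$, and $\eta_q\leq\cot(5\pi/22)\tan(\pi/11)<0.34$ for $q\geq11$. So the factor for each $q\geq7$ is less than $0.65$. Each factor in the second product is at most $0.6$, since $m_j\geq21$. As $1.31\cdot0.65<1$, inequality (\ref{final}) forces $k=0$ and $J\subset\{5\}$.

If $J=\emptyset$, then $\Ss=\{\emptyset\}$ and $\PP=\emptyset$, and the theorem follows from (\ref{outside}).

Otherwise $\Ss=\{\emptyset,\PP\}$, and $5$ is the only prime of type (C). For $U=\PP$ we have $U_2=\emptyset$ and $y_U^2=(5\pm2\sqrt5)R$, where $R:=-\prod_{p\in\PP\setminus\{5\}}r_p^2$. The set $\PP\setminus\{5\}$ contains an odd number of imaginary primes, all of type (Q). So $R>3$ in every embedding, unless $\PP=\{3,5\}$. The field $\Q(R)$ is unramified at $5$. Multiplying the unit in (\ref{edge}) by its conjugate over $\Q(R)$ gives the unit
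\begin{equation}
(5R^2-10R+1)/16,
\end{equation}
which exceeds $1$ whenever $R>3$. Hence $\PP=\{3,5\}$ and $\Delta=\{1,\iota_3\iota_5\}$. Together with (\ref{outside}), this says that $\K$ is the compositum of $\Q(\zeta_{15})^+$ and the fields $\Q(\zeta_p)^+$ for $p\notin\PP$. \qed

\section{The classification}

\subsection{Results on the factors}

\begin{lemma}\label{split}
Let $\mathcal{A},\mathcal{B}$ be fusion subcategories of a fusion category $\C$ with commutative Grothendieck ring. Suppose that $\otimes$ induces a bijection $\OO(\mathcal{A})\times\OO(\mathcal{B})\to\OO(\C)$, and that $\mathcal{A}$ has the fusion rules of $\T_p$. Then $\mathcal{A}$ is a Galois conjugate of $\T_p$, and $\C\simeq\mathcal{A}\boxtimes\mathcal{B}$.
\end{lemma}

\begin{proof}
The category $\mathcal{A}\boxtimes\mathrm{Vec}_{\Z/2\Z}$ has $A_{p-1}$ fusion rules, so it is a Temperley--Lieb category \cite{FK,EMM}. Its adjoint subcategory $\mathcal{A}$ is therefore a conjugate of $\T_p$. The Brauer--Picard group of $\T_p$ is trivial \cite{EM} and $\T_p$ has no nontrivial invertible objects. So every tensor autoequivalence of $\mathcal{A}$ is isomorphic to the identity.

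For $V\in\OO(\mathcal{B})$, the functors $V\otimes-$ and $-\otimes V$ are equivalences from $\mathcal{A}$ onto the same subcategory of $\C$. They differ by a tensor autoequivalence of $\mathcal{A}$. So $V$ has a half-braiding $c_{V,X}:V\otimes X\to X\otimes V$ with $\mathcal{A}$, and we extend $c$ naturally to all $V\in\mathcal{B}$. Any other half-braiding on $V$ differs from $c$ by a homomorphism from the universal grading group of $\mathcal{A}$ to $\mathrm{Aut}(V)$. That group is trivial, so $c$ is unique, and hence multiplicative in $V$. Thus $X\boxtimes V\mapsto X\otimes V$ is a tensor functor. It is bijective on simple objects, so it is an equivalence.
\end{proof}

\begin{lemma}\label{Eunique}
A fusion category $\C$ with the fusion rules of $\E_{\mathrm{ad}}$ is a Galois conjugate of $\E_{\mathrm{ad}}$.
\end{lemma}

\begin{proof}
By Proposition \ref{dimension} we may assume that $\C$ is pseudounitary. Let $X$ be the simple object of dimension $d=\delta^2-1$, where $\delta=2\cos(\pi/30)$. It generates $\C$, it is symmetrically self-dual by Lemma \ref{indicator}, and $X\otimes X$ is a sum of $\one$, $X$ and one further simple object.

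So $\mathrm{End}(X\otimes X)$ has as a basis the identity, the cup-cap $e$, and the idempotent $I$ onto $X$. Rotation by one click is an involution exchanging $1$ and $e$. Hence the rotation $H$ of $I$ satisfies $H\mp I=\alpha(1\mp e)$ for one choice of sign, and multiplying by $e$ gives $\alpha=1/(1\mp d)$. The eigenvalue of $H$ on the summand $X$ is the value of the triangle. It is $(d-2)/(d-1)$ for the upper sign and $-d/(d+1)$ for the lower sign. These two numbers are distinct and nonzero. Since the triangle is nonzero, the trivalent vertex is rotation invariant.

A trivalent category whose space of four-point invariants has dimension at most $3$ has triangle value $(d-2)/(d-1)$ \cite{MPS}. Applying this to the category generated by the vertex, modulo negligible morphisms, shows that the upper sign holds. This is the defining relation of quantum $\mathrm{SO}(3)$ \cite{MPS}. So we obtain a dominant tensor functor to $\C$ from the even Temperley--Lieb category with loop value $\delta$. The negligible ideal is generated by the product $f^{(29)}\otimes f^{(1)}$ of Jones--Wenzl projectors. Its image has Frobenius--Perron dimension $0$ and so vanishes. The functor therefore factors through the unitary category $\mathcal{A}=\C(\mathfrak{sl}_2,28)_{\mathrm{ad}}$.

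By dominance, $\C^{\mathrm{op}}$ embeds in the dual of $\mathcal{A}$ with respect to the module category $\C$ \cite[Proposition 5.3]{ENO}. Module categories over unitary fusion categories are unitarizable, and connected separable algebras in unitary fusion categories are isomorphic to Q-systems \cite{CGGH}. So $\C$ is unitary, and the image $\one\oplus X$ of the algebra $f^{(1)}\otimes f^{(1)}$ is a Q-system. Thus $\C$ is the even part of a subfactor of index $4\cos^2(\pi/30)$. It has rank $4$, so the principal graph is $E_8$. There are exactly two such subfactors, and they are complex conjugate \cite{Izumi}.
\end{proof}

\subsection{Results on general fusion categories}

\begin{theorem}\label{mainring}
The Grothendieck ring of a fusion category $\C$ is isomorphic to the ring of integers of a number field if and only if
\begin{equation}\label{product}
\C\simeq\mathcal{X}\boxtimes\T_{p_1}^{\sigma_1}\boxtimes\cdots\boxtimes\T_{p_k}^{\sigma_k}
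\end{equation}
for some $k\geq0$, distinct primes $p_j\geq5$ and $\sigma_j\in\Gal(\overline{\Q}/\Q)$, where one of the following holds:
\begin{itemize}
\item[(a)] $\mathcal{X}=\mathrm{Vec}$,
\item[(b)] $\mathcal{X}$ is a Galois conjugate of $\E_{\mathrm{ad}}$, and every $p_j\geq7$, or
\item[(c)] $\mathcal{X}$ has the fusion rules of $\E$, and every $p_j\geq7$.
\end{itemize}
\end{theorem}

\begin{proof}
The factors in (\ref{product}) have rings of integers with pairwise coprime discriminants as their Grothendieck rings. The tensor product of such rings is again a ring of integers.

Conversely, suppose $K(\C)=\OO_\K$, and put $\LL=\Q(x)$ and $G=\Gal(\K/\LL)$. For $\sigma\in G$ we have $\sum\sigma(X)^2=\sum X^2$ and $|\sigma(X)|\leq X$. So $\sigma(X)=\pm X$ for every simple $X$. Hence $G$ is an elementary abelian $2$-group, and $\C$ is faithfully graded by its dual. The trivial component $\C_0$ has $K(\C_0)=\OO_\LL$ and $\FP(\C_0)=\FP(\C)/|G|$. Proposition \ref{dimension} and Theorem \ref{field} apply to $\C_0$. So $\LL$ is as in Theorem \ref{field}, and $|G|x$ is a conjugate of $\beta_\LL$.

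Let $\mathbb{M}$ be a quadratic extension of $\LL$ in $\K$. By the grading, $\OO_\mathbb{M}$ is the Grothendieck ring of a subcategory of dimension $2\,\FP(\C_0)$. So $\dd_\mathbb{M}=2\dd_\LL$. Let $\chi$ be a character of $\mathbb{M}$ that is not a character of $\LL$. By the conductor-discriminant formula, the $2$-component of $\chi$ has conductor $4$, so it is odd. Since $\mathbb{M}/\LL$ is unramified at odd primes, every other component of $\chi$ is a component of some character of $\LL$. As $\chi$ is even, one of these components is odd. This requires $\Q(\zeta_{15})^+\subset\LL$, and it then forces $\mathbb{M}=\LL\,\Q(\zeta_{60})^+$. So $\mathbb{M}$ is unique if it exists, and $|G|\leq2$.

In all cases $\K$ is now a compositum of fields $\Q(\zeta_k)^+$ with pairwise coprime $k$, each a prime $p\geq5$, or $15$, or $60$. Moreover $x$ is a conjugate of the product of the numbers $1/\FP$ for the corresponding categories $\T_p$, $\E_{\mathrm{ad}}$ and $\E$. By Lemma \ref{sub}, each of these fields, and each compositum of some of them, defines a fusion subcategory. By Lemma \ref{sub}(a), $\C$ and these subcategories have the fusion rules of the corresponding Deligne products. Lemma \ref{split} splits off the factors $\T_p^\sigma$ one at a time, and Lemma \ref{Eunique} identifies $\mathcal{X}$ in case (b).
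\end{proof}

\begin{theorem}\label{mainprim}
For a fusion category $\C$, the following are equivalent:
\begin{itemize}
\item[(i)] $\dim(\C)$ is primitive,
\item[(ii)] some formal codegree of $\C$ is primitive, and
\item[(iii)] $\C$ is as in case (a) or (b) of Theorem \ref{mainring}.
\end{itemize}
\end{theorem}

\begin{proof}
The formal codegree $\FP(\C)$ divides $\dim(\C)$ \cite[Proposition 8.22]{ENO}, so (i) implies (ii). By Lemma \ref{prim} and Theorem \ref{mainring}, (ii) implies (iii), because the field in case (c) is not tame. In case (iii), $\dim(\C)$ generates the different of a tame field, so it is primitive.
\end{proof}

As a sample consequence, the hypothesis of sphericality can be removed from the square-free norm theorem of \cite{S21}.

\begin{corollary}
If the global dimension or a formal codegree of a fusion category $\C$ is irrational and has square-free norm, then $\C$ is a Galois conjugate of $\T_5$.
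\end{corollary}

\begin{proof}
Such a number is primitive, so by Theorem \ref{mainprim} its norm is the discriminant of a field as in Theorem \ref{field}. Apart from $\Q$, only $\Q(\sqrt5)$ among these fields has square-free discriminant.
\end{proof}

Together with the classification in prime global dimension \cite{MSY}, this confirms \cite[Conjecture 6.4]{S21} on dimensions of prime norm.

\section{Discussion}

The argument rests on the equality case of Lemma \ref{bessel}. Equality is forced by integrality, because the Fourier coefficients of an element of the inverse different cannot be small without vanishing. If $K(\C)$ is a nonmaximal order in a field, these coefficients acquire denominators and our method does not apply. So the following question remains open.

\begin{question}
If the Grothendieck ring of a fusion category is an integral domain, must it be integrally closed?
\end{question}

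A positive answer would make Theorem \ref{mainring} a classification of all fusion categories whose characters form one Galois orbit, extending \cite{NWZ} in full.

One can also allow a fixed rational divisor. There are finitely many fusion categories whose global dimension has a given norm \cite[Theorem 3.1]{S21}. Theorem \ref{mainprim} answers the case $g=1$ of the following question, which asks for much more.

\begin{question}
Let $g\in\Z_{\geq1}$. Up to Deligne factors $\T_p^\sigma$, are there finitely many fusion categories for which $g$ is the largest rational integer dividing the global dimension?
\end{question}

\begin{thebibliography}{99}

\bibitem{CGGH} S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier, Haploid algebras in $C^*$-tensor categories and the Schellekens list, \emph{Comm. Math. Phys.} 402 (2023).

\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, \emph{Algebra Number Theory} 9 (2015).

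\bibitem{DPP} J. Dong, S. Palcoux and A. Plessis, Classifying Grothendieck rings of fusion categories of rank four, arXiv:2609.33272.

\bibitem{EM} C. Edie-Michell, The Brauer--Picard groups of the fusion categories coming from the $ADE$ subfactors, arXiv:1709.04721.

\bibitem{EMM} C. Edie-Michell and S. Morrison, A field guide to categories with $A_n$ fusion rules, arXiv:1710.07362.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005).

\bibitem{FK} J. Fr\"ohlich and T. Kerler, \emph{Quantum groups, quantum categories and quantum field theory}, Lecture Notes in Math. 1542, Springer, 1993.

\bibitem{GS} T. Gannon and A. Schopieray, Algebraic number fields generated by Frobenius--Perron dimensions in fusion rings, arXiv:1912.12260.

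\bibitem{GHJ} F. Goodman, P. de la Harpe and V. Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.

\bibitem{Gras} M.-N. Gras, Non monog\'en\'eit\'e de l'anneau des entiers des extensions cycliques de $\Q$ de degr\'e premier $l\geq5$, \emph{J. Number Theory} 23 (1986).

\bibitem{Izumi} M. Izumi, On flatness of the Coxeter graph $E_8$, \emph{Pacific J. Math.} 166 (1994).

\bibitem{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\mathfrak{sl}_2$ conformal field theories, \emph{Adv. Math.} 171 (2002).

\bibitem{LZ} H. Lin and H. Zheng, Fusion categories without pivotal structures, arXiv:2612.20629.

\bibitem{MSY} Y. Meng, A. Schopieray and Z. Yu, Fusion categories of prime global dimension, arXiv:2612.46733.

\bibitem{MPS} K. Morrison, E. Peters and N. Snyder, Categories generated by a trivalent vertex, \emph{Selecta Math.} 23 (2017).

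\bibitem{NS07} S.-H. Ng and P. Schauenburg, Frobenius--Schur indicators and exponents of spherical categories, \emph{Adv. Math.} 211 (2007).

\bibitem{NS10} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius--Schur indicators, \emph{Comm. Math. Phys.} 300 (2010).

\bibitem{NWZ} S.-H. Ng, Y. Wang and Q. Zhang, Modular categories with transitive Galois actions, \emph{Comm. Math. Phys.} 390 (2022).

\bibitem{O03} V. Ostrik, Fusion categories of rank 2, \emph{Math. Res. Lett.} 10 (2003).

\bibitem{O09} V. Ostrik, On formal codegrees of fusion categories, \emph{Math. Res. Lett.} 16 (2009).

\bibitem{O15} V. Ostrik, Pivotal fusion categories of rank 3, \emph{Mosc. Math. J.} 15 (2015).

\bibitem{S21} A. Schopieray, Norm, trace, and formal codegrees of fusion categories, \emph{J. Algebra} 568 (2021), arXiv:2005.13760.

\bibitem{S26} A. Schopieray, The dimension block of a spherical fusion category, arXiv:2609.35287.

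\bibitem{Wash} L. Washington, \emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
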